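\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\allowdisplaybreaks
\title{On the Differentiability of the Lov\'asz Bound\\ for Fraction Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lov\'asz number of the fraction graph $E_{p/q}$ depends only on $p/q$ and extends to a continuous increasing function $F$ on $[2,\infty)$. At every rational point $r>2$, this function is known to have right derivative zero and left derivative infinity. In this paper, we determine its behavior at irrational points. We show that $F$ is absolutely continuous. We also show that it has a finite, non-zero derivative at an irrational number with convergents $p_j/q_j$ if and only if the series $\sum_j(-1)^j(\log p_{j+1})/p_j$ converges, and we give a formula for the derivative. In particular, $F$ is differentiable at every irrational algebraic number. The same conclusions hold for the periodic Tur\'an constant. The proofs combine two exact identities for the increment of $F$ between Farey neighbors with estimates from Diophantine approximation.
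\end{abstract}

\section{Introduction}
Consider a channel whose inputs are $p$ equally spaced points on a circle, where two inputs can be confused if they are fewer than $q$ steps apart. For $p\ge 2q$, its confusability graph is called the \emph{fraction graph} $E_{p/q}$. This family contains the odd cycles and their complements, which have been the standard test cases of zero-error information theory since~\cite{Sha56}. The Shannon capacity of a graph is at most its Lov\'asz number $\vartheta$~\cite{Lov79}, with equality for the pentagon $E_{5/2}$. Both quantities depend on $E_{p/q}$ only through the ratio $p/q$, and both are non-decreasing in it. Our subject is the function
\[
F(p/q)=\vartheta(E_{p/q}).
\]

An explicit formula for $F(p/q)$ was found by Bachoc, P\^echer and Thi\'ery~\cite{BPT13}. It depends on the arithmetic of $p$ and $q$ in such a way that even the continuity of $F$, which Schrijver and Polak asked about (see~\cite{Pol19}), is not apparent from it. De Boer, Buys and Zuiddam~\cite{BBZ24} proved right continuity at rational points, and showed that $F$ extends continuously to irrational points.

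The continuity question was recently answered by Jin~\cite{Jin26}, through a connection with harmonic analysis. For $0<h<1/2$, the \emph{periodic Tur\'an constant} $A(h)$ is the supremum of $\int_\T g$ over all continuous, real, even, positive definite functions $g$ on $\T=\R/\Z$ that have $g(0)=1$ and are supported in $[-h,h]$. Its study goes back to Stechkin~\cite{Ste72}. Rational $h$ were treated in~\cite{GM04,IR05}, and irrational $h$, together with the continuity of $A$, in~\cite{Iva06}. It is shown in~\cite[Theorems 1.1 and 1.3]{Jin26} that $F$ has the continuous extension
\begin{equation}
F(r)=\frac{1}{A(1/r)}\quad (r>2),\qquad F(2)=2,
\label{eq:FA}
\end{equation}
and that
\begin{equation}
|F(r)-F(s)|\le C_R|r-s|^{1/3}\qquad (2\le r,s\le R).
\label{eq:holder}
\end{equation}
The same paper finds the leading term of $F(r)-F(p/q)$ on each side of a rational point $p/q>2$. This confirms the prediction of~\cite{Pol19} that
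\begin{equation}
F'_+(p/q)=0,\qquad F'_-(p/q)=+\infty.
\label{eq:rational}
\end{equation}
As reported in~\cite{Jin26}, the continuous extension and the asymptotics at rational points were obtained independently by Rudd.

These results leave open what kind of function $F$ is. By~(\ref{eq:rational}), it is flat on one side and vertical on the other at a dense set of points. It could therefore be a singular function, like Minkowski's question mark function. Near an irrational point, $F$ is known to be H\"older continuous with every exponent below one~\cite{Jin26}, but this does not exclude singularity. To our knowledge, no specific point at which $F$ is differentiable has been identified. We resolve both questions.

\begin{theorem}
\label{thm:ac}
The function $F$ is absolutely continuous on every bounded subinterval of $[2,\infty)$, and $F'>0$ almost everywhere.
\end{theorem}

\begin{theorem}
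\label{thm:wilton}
Let $r>2$ be irrational, with continued fraction convergents $p_j/q_j$. Then $F$ has a finite, non-zero derivative at $r$ if and only if
\begin{equation}
\sum_j(-1)^j\,\frac{\log p_{j+1}}{p_j}\quad\text{converges.}
\label{eq:wilton}
\end{equation}
\end{theorem}

The value and the derivative can both be written down. Let $\{t\}$ be the fractional part of $t$, let $\psi(t)=\{t\}-\frac12$, and let $\ell_n=\log\frac{n+1}{n-1}$. For irrational $h\in(0,1/2)$, define
\begin{equation}
\Psi_h(t)=\sum_{n\ge2}\ell_n\big[\psi(t-nh)-\psi(t+nh)\big],\qquad
Z(h)=\int_0^h e^{\Psi_h(t)}\,dt.
\label{eq:Psi}
\end{equation}
We shall see that the series converges in $L^2(\T)$ and that $0<Z(h)<\infty$.

\begin{theorem}
\label{thm:formula}
Let $r>2$ be irrational and let $h=1/r$. Then
\begin{equation}
F(r)=\frac{Z(h)}{2\int_0^h t\,e^{\Psi_h(t)}\,dt}.
\label{eq:value}
\end{equation}
If (\ref{eq:wilton}) holds, then
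\begin{equation}
F'(r)=\frac{F(r)}{r^2Z(h)}\prod_{n=2}^{\infty}\Big(\frac{n+1}{n-1}\Big)^{1-2\{nh\}}.
\label{eq:derivative}
\end{equation}
\end{theorem}

If the irrational number $r$ is not a Liouville number, then $\log p_{j+1}=O(\log p_j)$, and the series in~(\ref{eq:wilton}) converges absolutely. Liouville's theorem and~(\ref{eq:rational}) thus give the following.

\begin{corollary}
\label{cor:algebraic}
The function $F$ is differentiable at an algebraic number $r>2$ if and only if $r$ is irrational. The set of points at which $F$ does not have a finite, non-zero derivative has Hausdorff dimension zero.
\end{corollary}

By~(\ref{eq:FA}), these statements transfer directly to the Tur\'an constant.

Condition~(\ref{eq:wilton}) originates in work of Wilton~\cite{Wil33} on trigonometric series. We use the following theorem of de la Bret\`eche and Tenenbaum~\cite{BT04} (see also~\cite{BM19}): for irrational $h$ whose convergents have denominators $p_j$,
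\begin{equation}
\sum_{n\ge1}\frac{\psi(nh)}{n}\ \text{ converges if and only if (\ref{eq:wilton}) holds.}
\label{eq:BT}
\end{equation}
Balazard and Martin~\cite{BM13} showed that the same condition governs the differentiability of the multiplicative autocorrelation of the fractional part. Theirs is the closest earlier result of the form of Theorem~\ref{thm:wilton} that we know. Here the function is the value of an optimization problem, and the main task is to find its derivative in the first place. The usual sensitivity argument, which tests the optimizer for one parameter against the dual optimizer for a nearby one, yields an upper bound that turns out to be too large by a factor of two. We compute the slack in that argument exactly, and show that it is asymptotic to the increment itself.

Section~\ref{sec:notation} fixes notation. Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}, and Theorems~\ref{thm:wilton} and~\ref{thm:formula} in Section~\ref{sec:pointwise}. Both sections open with an outline of the argument. Section~\ref{sec:example} works out the formulas for complements of odd cycles, and Section~\ref{sec:conclusion} discusses what remains open.

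\section{Notation and definitions}
\label{sec:notation}
Logarithms are natural, $\|t\|$ is the distance from $t$ to the nearest integer, and $|J|$ is the length of an interval $J$. Fourier coefficients are $\hat f(n)=\int_\T f(t)e^{-2\pi int}\,dt$. The letter $C$ denotes a constant that may change from line to line and is absolute unless stated otherwise. The numbers $\ell_n$ decrease and satisfy $\ell_n\le 3/n$ and $\ell_n=2/n+O(n^{-3})$.

We work in the variable $h=1/r\in(0,1/2)$ and put
\[
V(h)=F(1/h)=1/A(h).
\]
Rational values of $h$ are accordingly written $q/p$, always in lowest terms. Two fractions $q/p$ and $q'/p'$ are \emph{Farey neighbors} if $|qp'-q'p|=1$.

The convergents of an irrational $\alpha\in(0,1/2)$ are written $q_j/p_j$, $j\ge0$. For $\alpha=1/r$ this agrees with Theorem~\ref{thm:wilton} up to a shift of the index. We use the following standard facts~\cite{Khi64}. Consecutive convergents are Farey neighbors. Both $\alpha$ and all later convergents lie between them, and a fraction strictly between $q_j/p_j$ and $q_{j+1}/p_{j+1}$ has denominator at least $p_j+p_{j+1}$. Moreover, $p_{j+2}\ge2p_j$ and
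\[
\frac1{2p_{j+1}}<\|p_j\alpha\|=|p_j\alpha-q_j|<\frac1{p_{j+1}},\qquad
\|m\alpha\|\ge\|p_j\alpha\|\quad(1\le m<p_{j+1}).
\]

\begin{definition}
For irrational $\alpha\in(0,1/2)$ and $N\ge1$, let
\[
E_N(\alpha)=\sum_{j\ge0}\frac1{p_j}\log\Big(1+\frac{p_{j+1}}N\Big).
\]
The number $\alpha$ is a \emph{Brjuno number} if $E_1(\alpha)<\infty$.
\end{definition}

For a Brjuno number, $E_N(\alpha)\to0$ as $N\to\infty$, by dominated convergence. Every other irrational number is a Liouville number. Hence the complement of the Brjuno numbers has Hausdorff dimension zero.

Finally, let $f$ and $g$ be functions on $\T$ with absolutely convergent Fourier series, for instance continuous positive definite functions. Then, for every real $z$,
\begin{equation}
\sum_{n\in\Z}\hat f(n)\,g(nz)=\sum_{n\in\Z}\hat g(n)\,f(nz),
\label{eq:recip}
\end{equation}
because both sides equal $\sum_{m,n}\hat f(n)\hat g(m)e^{2\pi imnz}$.

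\section{Absolute continuity}
\label{sec:ac}
In this section we prove Theorem~\ref{thm:ac}. The plan is as follows. For rational $x$, we describe an extremal function $f_x$ of the Tur\'an problem through a single step function $w_x$. The slope of $f_x$ is proportional to $w_x$, and its Fourier coefficients are read off from $1/w_x$. For Farey neighbors $y<x$, identity~(\ref{eq:recip}) then expresses $V(y)-V(x)$ as a finite double sum $S(x,y)$. It also evaluates $S(x,y)+S(y,x)$ in closed form. When $x$ and $y$ are consecutive convergents of a Brjuno number, the two sums, divided by $x-y$, are Riemann sums for the same integral. Each is therefore asymptotically half of the closed form. This identifies $V'$ almost everywhere and confines the infinite derivatives of $V$ to a set of dimension zero. By~(\ref{eq:holder}), such a set cannot carry a singular part.

\subsection{Extremal functions for rational parameters}
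Let $x=q/p\in(0,1/2)$. Put $\phi=\pi/p$, $s(n)=\sin n\phi$, and
\[
\lambda_n=\log\frac{s(n+1)}{s(n-1)}\qquad(2\le n\le p-2),
\]
so that $\lambda_{p-n}=-\lambda_n$. Define
\begin{equation}
\Phi_x(t)=\sum_{2\le n<p/2}\lambda_n\big[\psi(t-nx)-\psi(t+nx)\big],\qquad
w_x(t)=e^{\Phi_x(t)-\Phi_x(0)}.
\label{eq:Phi}
\end{equation}
The function $w_x$ is constant on each arc $(k/p,(k+1)/p)$ and is continuous at $0$ and at $\pm x$. It is multiplied by $e^{-\lambda_n}$ when $t$ increases through $nx$, for $2\le n\le p-2$. Let $\gamma_x(t)=1/w_x(t)$ if $\|t\|>x$, and $\gamma_x(t)=0$ otherwise. For $t\in\frac1p\Z$, set
\[
\Gamma_x(t)=\Big(\frac{\sin\phi}{\phi}\Big)^2\big[\gamma_x(t+)+\gamma_x(t-)\big].
\]
Thus $\Gamma_x\ge0$, and $\Gamma_x(t)=0$ when $\|t\|<x$.

The polynomial in the next proof is the extremal polynomial of~\cite{IR05,BPT13}, and the passage to a piecewise linear function comes from~\cite{GM04}. Its functional equation and the recurrence~(\ref{eq:recurrence}) are those of~\cite[Lemma 3.2]{Jin26}. We repeat the derivation because we also need the Fourier coefficients in terms of $w_x$.

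\begin{lemma}
\label{lem:extremal}
Let $f_x(t)=\sigma_x\int_{\|t\|}^xw_x$ for $\|t\|\le x$, and let $f_x(t)=0$ otherwise, where $\sigma_x=\big(2\int_0^xt\,w_x(t)\,dt\big)^{-1}$. Then $\hat f_x(0)=1$,
\begin{equation}
\hat f_x(n)=\frac{\Gamma_x(nx)}{n^2}\qquad(n\ne0),
\label{eq:fhat}
\end{equation}
and $f_x(0)=V(x)$.
\end{lemma}

\begin{proof}
Choose $a$ with $aq\equiv1\pmod p$, let $\tau=a\phi$, and define
\[
P(\theta)=\prod_{0<|j|<q}\frac{\sin(\theta/2+j\tau)}{\sin j\tau}
=\prod_{j=1}^{q-1}\frac{\cos\theta-\cos2j\tau}{2\sin^2j\tau}
=\sum_{|k|<q}c_ke^{ik\theta}.
\]
The $c_k$ are real and even in $k$, $c_{q-1}>0$, and $P(0)=1$. Put
\[
R_\pm(\theta)=P(\theta)\sin(\theta/2)\sin(\theta/2\pm\phi).
\]
Since $q\tau\equiv\phi\pmod\pi$, there is a single constant $c$ with
\begin{equation}
R_+(\theta)=c\prod_{j=1-q}^{q}\sin(\theta/2+j\tau),\qquad
R_-(\theta)=c\prod_{j=-q}^{q-1}\sin(\theta/2+j\tau).
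\label{eq:Rpm}
\end{equation}
Hence $R_-(\theta+2\tau)=R_+(\theta)$. We use this equation twice.

First we compare coefficients. With $d_k=c_k-c_{k+1}$, the coefficient of $e^{ik\theta}$ in $R_\pm$ is $\frac14(d_ke^{\mp i\phi}-d_{k-1}e^{\pm i\phi})$. Therefore
\begin{equation}
d_k\sin(k\tau+\phi)=d_{k-1}\sin(k\tau-\phi).
\label{eq:recurrence}
\end{equation}
Given $k$, let $n\in\{0,\dots,p-1\}$ be congruent to $ak$, so that $nx\equiv k/p\pmod1$. If $0<k<q$, then $2\le n\le p-2$, and~(\ref{eq:recurrence}) reads $d_k=e^{-\lambda_n}d_{k-1}$. It follows that $d_k=d_0w_x(t)$ for $t\in(k/p,(k+1)/p)$ and $0\le k<q$. Also $d_0>0$, because $d_{q-1}=c_{q-1}>0$. The piecewise linear function taking the value $pc_k$ at $k/p$ is thus a positive multiple of $f_x$. Both functions have integral one, so they coincide. Computing the Fourier coefficients of the linear interpolation gives
\begin{equation}
\hat f_x(n)=P(2n\phi)\,\frac{s(n)^2}{(n\phi)^2}\qquad(n\ne0).
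\label{eq:sinc}
\end{equation}
From~(\ref{eq:recurrence}) we also obtain
\begin{equation}
P(2\phi)\,w_x(x)=\prod_{j=1}^{q-1}\frac{\sin(j\tau+\phi)\sin(j\tau-\phi)}{\sin^2j\tau}\cdot\frac{\sin(j\tau-\phi)}{\sin(j\tau+\phi)}
=\prod_{j=1}^{q-1}\frac{\sin^2(j-q)\tau}{\sin^2j\tau}=1.
\label{eq:edge}
\end{equation}

Next we compare values. Let $g_k=R_+(2k\tau)$, which has period $p$ in $k$. With $n$ as above,
\begin{equation}
g_k=P(2n\phi)s(n)s(n+1),\qquad g_{k-1}=R_-(2k\tau)=P(2n\phi)s(n)s(n-1).
\label{eq:gk}
\end{equation}
By~(\ref{eq:Rpm}), $g_k=0$ for $-q\le k<q$. By~(\ref{eq:edge}), $g_q=s(1)s(2)/w_x(x)$. For $q<k<p-q$, equation~(\ref{eq:gk}) gives $g_k=e^{\lambda_n}g_{k-1}$. So $g_k=s(1)s(2)\gamma_x(t)$ on $(k/p,(k+1)/p)$, for every $k$. Adding the two equations in~(\ref{eq:gk}) and dividing by $2\cos\phi$, we find
\[
P(2n\phi)s(n)^2=s(1)^2\big[\gamma_x(nx+)+\gamma_x(nx-)\big].
\]
With~(\ref{eq:sinc}), this proves~(\ref{eq:fhat}).

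In particular, $f_x$ is positive definite, so $A(x)\ge1/f_x(0)$. Conversely, let $g$ be admissible in the definition of $A(x)$. For each $n\ne0$, either $\hat f_x(n)=0$ or $g(nx)=0$. By~(\ref{eq:recip}) and $f_x\ge0$,
\[
1=\sum_n\hat f_x(n)g(nx)=\sum_n\hat g(n)f_x(nx)\ge\hat g(0)f_x(0).
\]
Hence $A(x)=1/f_x(0)$.
\end{proof}

For rational $x,y\in(0,1/2)$, in either order, define
\[
S(x,y)=\sum_{n\ne0}\hat f_y(n)\,f_x(nx).
\]

\begin{lemma}[Farey identities]
\label{lem:farey}
Let $x=q/p$ and $y=q'/p'$ be Farey neighbors in $(0,1/2)$, and let $\delta=|x-y|=1/(pp')$. Then
\begin{equation}
\frac{S(x,y)}{\delta}=\frac1{pp'}\sum_{t,u}\frac{\pi^2f_x(t)\,\Gamma_y(u)}{\sin^2\pi(t-u)},
\label{eq:riemann}
\end{equation}
where $t\in\frac1p\Z/\Z$, $u\in\frac1{p'}\Z/\Z$, and $(t,u)\neq(0,0)$. If $y<x$, then also
\begin{align}
S(x,y)&=V(y)-V(x),\label{eq:first}\\
S(x,y)+S(y,x)&=2\delta\,\sigma_x\,\frac{w_x(x)}{w_y(y)}.\label{eq:second}
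\end{align}
\end{lemma}

\begin{proof}
We use the expansion
\begin{equation}
\sum_{n\equiv n_0\ (\mathrm{mod}\ M)}\frac1{n^2}=\frac{\pi^2}{M^2\sin^2(\pi n_0/M)}\qquad(M\nmid n_0).
\label{eq:csc}
\end{equation}
Since $p$ and $p'$ are coprime, the map $n\mapsto(t,u)=(nx,ny)$ is a bijection from $\Z/pp'\Z$ onto $\frac1p\Z/\Z\times\frac1{p'}\Z/\Z$. Under this map, $t-u\equiv\pm n/(pp')$. Substitute~(\ref{eq:fhat}) in the definition of $S(x,y)$ and sum over each residue class using~(\ref{eq:csc}). The zero class contributes nothing, because $\Gamma_y(0)=0$. This proves~(\ref{eq:riemann}).

Now let $y<x$. Applying~(\ref{eq:recip}) to $f_x$ and $f_y$ with $z=x$ gives
\[
V(x)+S(x,y)=V(y)+\sum_{n\ne0}\hat f_x(n)f_y(nx).
\]
A non-zero term in the last sum would require $x\le\|nx\|<y$. So the sum vanishes, and~(\ref{eq:first}) follows. Taking $z=y$ instead gives
\[
V(y)+S(y,x)=V(x)+\sum_{n\ne0}\hat f_y(n)f_x(ny).
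\]
Here a non-zero term requires $y\le\|ny\|<y+\delta$. Since $\delta<1/p'$, this forces $n\equiv\pm1\pmod{p'}$. By~(\ref{eq:fhat}) and~(\ref{eq:csc}), the sum of $\hat f_y(n)$ over either of these two classes is $1/w_y(y)$. Since $\delta<1/p$, we have $f_x(y)=\delta\sigma_xw_x(x)$. Together with~(\ref{eq:first}), this proves~(\ref{eq:second}).
\end{proof}

\subsection{Supporting results from Diophantine approximation}
The next lemma is a standard type of estimate, based on the Denjoy--Koksma inequality and Ostrowski's expansion (see~\cite{Her79,KN74}).

\begin{lemma}
\label{lem:tail}
Let $\alpha\in(0,1/2)$ be irrational and let $1\le N<M$. Let $\mu_{N+1}\ge\dots\ge\mu_M\ge0$ satisfy $\mu_n\le3/n$. Let $\beta$ be either $\alpha$ or a convergent of $\alpha$ with denominator at least $M$. Then, for every $t$ and either choice of sign,
\[
\Big|\sum_{N<n\le M}\mu_n\,\psi(t\pm n\beta)\Big|\le C\,E_N(\alpha).
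\]
\end{lemma}

\begin{proof}
If $p_j\le M$, then $|\beta-q_j/p_j|\le p_j^{-2}$. Any $p_j$ consecutive points of the sequence $t\pm n\beta$ are therefore within $1/p_j$ of $p_j$ equally spaced points of $\T$. As $\psi$ has mean zero and bounded variation, its sum over such a block is $O(1)$. The greedy algorithm writes any $m\le M$ as $\sum_jm_jp_j$, with integers $0\le m_j\le\min(m,p_{j+1})/p_j$. Hence
\[
\Big|\sum_{n\le m}\psi(t\pm n\beta)\Big|\le C\,D(m),\qquad D(m)=\sum_{j\ge0}\frac{\min(m,p_{j+1})}{p_j}.
\]
We sum by parts, insert this bound, and sum by parts again. This bounds the sum in the lemma by a constant times
\[
2\mu_{N+1}D(N)+\sum_{N<n\le M}\mu_n\big(D(n)-D(n-1)\big)
\le6\sum_{j\ge0}\frac1{p_j}\Big[\min\Big(1,\frac{p_{j+1}}N\Big)+\sum_{N<n\le p_{j+1}}\frac1n\Big].
\]
The bracket is at most $C\log(1+p_{j+1}/N)$.
\end{proof}

For a Brjuno number $h$, Lemma~\ref{lem:tail} shows that the series in~(\ref{eq:Psi}) converges uniformly in $t$. We may then define
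\[
w_h=e^{\Psi_h-\Psi_h(0)},\qquad\sigma_h=\Big(2\int_0^ht\,w_h(t)\,dt\Big)^{-1},
\]
and define $f_h$ and $\gamma_h$ from $w_h$ as in the rational case.

\begin{lemma}
\label{lem:limit}
Let $h$ be a Brjuno number with convergents $x_k$, where $k$ is large enough that $x_k\in(0,1/2)$. The functions $w_{x_k}$ and $1/w_{x_k}$ are uniformly bounded. If $t_k\to t$ and $t\notin\{nh:|n|\ge2\}$ in $\T$, then $w_{x_k}(t_k)\to w_h(t)$. Consequently $\sigma_{x_k}\to\sigma_h$, $f_{x_k}\to f_h$ uniformly, and
\begin{equation}
V(h)=\sigma_h\int_0^hw_h.
\label{eq:Vh}
\end{equation}
\end{lemma}

\begin{proof}
For $2\le n<p/2$, the weights $\lambda_n$ in~(\ref{eq:Phi}) are non-negative. They decrease in $n$, because $\log\sin$ is concave. They are at most $\ell_n$, because $(\sin u)/u$ decreases on $(0,\pi)$. For fixed $n$, they tend to $\ell_n$ as $p\to\infty$.

By Lemma~\ref{lem:tail}, the terms of $\Phi_{x_k}$ with $n>N$ contribute $O(E_N(h))$, uniformly in $k$ and $t$. Taking $N=1$ gives the uniform bounds. For fixed $n$, the $n$th term of $\Phi_{x_k}(t_k)$ tends to the $n$th term of $\Psi_h(t)$. Since $E_N(h)\to0$, we get $\Phi_{x_k}(t_k)\to\Psi_h(t)$. This includes the case $t_k=t=0$. The remaining assertions follow from bounded convergence, Lemma~\ref{lem:extremal}, and the continuity of $V$.
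\end{proof}

\subsection{Main lemma}
\begin{lemma}
\label{lem:main}
Let $h$ be a Brjuno number. As $y<h<x$ run through the pairs of consecutive convergents of $h$,
\[
\frac{V(y)-V(x)}{x-y}\longrightarrow\sigma_h.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $h$. Let $\delta=|x-y|$. By Lemma~\ref{lem:limit}, both $w_x(x)$ and $w_y(y)$ tend to $w_h(h)$. So~(\ref{eq:second}) gives
\[
\frac{S(x,y)+S(y,x)}{\delta}\longrightarrow2\sigma_h.
\]
In view of~(\ref{eq:first}), it remains to prove that $S(x,y)-S(y,x)=o(\delta)$.

We estimate~(\ref{eq:riemann}) for consecutive convergents $x=q/p$ and $y=q'/p'$, now taken in either order. A non-zero term has
\[
\|t\|=x-\frac ip,\qquad\|u\|=y+\frac j{p'}
\]
for integers $i\ge1$ and $j\ge0$. At most four terms share the same pair $(i,j)$. Since $\delta\le1/(2p)$,
\[
|\sin\pi(t-u)|\ge2\big(\|u\|-\|t\|\big)\ge2\Big(\frac ip+\frac j{p'}-\delta\Big)\ge\frac ip+\frac j{p'}.
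\]
By Lemma~\ref{lem:limit}, $f_x(t)\le Ci/p$ and $\Gamma_y(u)\le C$.

Fix $\eta\in(0,1)$. The terms with $i/p+j/p'\le\eta$ contribute at most
\[
\frac C{pp'}\sum_{1\le i\le\eta p}\frac ip\sum_{j\ge0}\Big(\frac ip+\frac j{p'}\Big)^{-2}
\le C\sum_{1\le i\le\eta p}\Big(\frac1{ip'}+\frac1p\Big)
\le C\Big(\frac{1+\log p}{p'}+\eta\Big).
\]
Because $h$ is a Brjuno number, $(1+\log p)/p'\to0$ for either order of the two convergents.

The other terms are bounded in terms of $\eta$. View their contribution as the integral of a step function on $\T^2$, with cells of size $1/p$ by $1/p'$ centered at the points $(t,u)$. By Lemma~\ref{lem:limit}, these step functions converge almost everywhere. Their integrals therefore tend to
\[
I_\eta=\iint_{\|u\|-\|t\|>\eta}\frac{2\pi^2f_h(t)\,\gamma_h(u)}{\sin^2\pi(t-u)}\,dt\,du,
\]
which does not depend on the order of $x$ and $y$. Thus
\[
\limsup\frac{|S(x,y)-S(y,x)|}{\delta}\le C\eta,
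\]
and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}}
Suppose that $V$ has a finite or infinite derivative at a Brjuno number $h$. A difference quotient over an interval containing $h$ is a convex combination of two difference quotients based at $h$. Lemma~\ref{lem:main} therefore gives
\begin{equation}
V'(h)=-\sigma_h\in(-\infty,0).
\label{eq:Vprime}
\end{equation}
Since $V$ is monotone, (\ref{eq:Vprime}) holds almost everywhere. It also follows that the set $B=\{h:V'(h)=-\infty\}$ contains no Brjuno number, so $B$ has Hausdorff dimension zero.

By the decomposition theorem of de la Vall\'ee Poussin~\cite[Chapter IV]{Sak37}, the singular part of the measure $-dV$ is concentrated on $B$. On a compact subinterval of $(0,1/2)$, the bound~(\ref{eq:holder}) shows that each interval $J$ has measure $O(|J|^{1/3})$. The set $B$ can be covered by intervals for which $\sum|J|^{1/3}$ is arbitrarily small. Hence the singular part is zero.

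So $V$ is locally absolutely continuous on $(0,1/2)$, and $F$ is locally absolutely continuous on $(2,\infty)$. The endpoint $2$ may be included because $F$ is monotone and continuous there. Finally, $F'>0$ almost everywhere by~(\ref{eq:Vprime}). \hfill$\square$

\section{Differentiability at irrational parameters}
\label{sec:pointwise}
We now prove Theorems~\ref{thm:wilton} and~\ref{thm:formula}. For irrational $\alpha\in(0,1/2)$, write
\[
\Pi_N(\alpha)=\prod_{n=2}^N\Big(\frac{n+1}{n-1}\Big)^{1-2\{n\alpha\}}=\exp\Big(-2\sum_{n=2}^N\ell_n\psi(n\alpha)\Big).
\]
If $\alpha$ is a Brjuno number, then $\Pi_N(\alpha)$ tends to $\Pi_\infty(\alpha)=e^{\Psi_\alpha(0)}$. By Theorem~\ref{thm:ac}, (\ref{eq:Vh}) and~(\ref{eq:Vprime}), the function $\log A=-\log V$ is locally absolutely continuous and
\begin{equation}
(\log A)'(\alpha)=\frac1{\int_0^\alpha w_\alpha}=\frac{\Pi_\infty(\alpha)}{Z(\alpha)}\qquad\text{almost everywhere.}
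\label{eq:ae}
\end{equation}

Difference quotients of $\log A$ are thus averages of an explicit function, and we must evaluate these averages near a given irrational $h$. We first show that the denominator $Z$ is continuous at $h$. The numerator is unbounded on every interval. However, its first $N$ factors are nearly constant on the Farey interval of order $N$ around $h$, and we show that the product of the remaining factors has average $1+o(1)$ there. This gives the necessity of~(\ref{eq:wilton}). For sufficiency, we prove the same estimate on arbitrary short intervals with endpoint $h$, under a growth condition on the $p_j$ that~(\ref{eq:wilton}) implies.

\subsection{Supporting Fourier analytic result}
\begin{lemma}
\label{lem:Z}
For every irrational $h\in(0,1/2)$, the series $\Psi_h$ converges in $L^2(\T)$, and $e^{\Psi_h}$ is integrable. As $\alpha\to h$ through irrational values, $e^{\Psi_\alpha}\to e^{\Psi_h}$ in $L^1(\T)$.
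\end{lemma}

\begin{proof}
For $1\le N<M$ and $\theta\notin\Z$,
\begin{equation}
\Big|\sum_{N<n\le M}\ell_n\sin2\pi n\theta\Big|\le C\min\Big(1,\frac1{N\|\theta\|}\Big).
\label{eq:sine}
\end{equation}
The second bound follows by summation by parts. For the first, use $|\sin2\pi n\theta|\le2\pi n\|\theta\|$ when $n\le1/\|\theta\|$, and the second bound for larger $n$. In particular, $L(\theta)=\sum_{n\ge2}\ell_n\sin2\pi n\theta$ is bounded, and is continuous off $\Z$.

The $n$th term of $\Psi_\alpha$ has mean zero, and its $m$th Fourier coefficient is $\ell_n\sin(2\pi mn\alpha)/(\pi m)$ for $m\ne0$. By~(\ref{eq:sine}) and dominated convergence, the series converges in $L^2$, with $\hat\Psi_\alpha(m)=L(m\alpha)/(\pi m)$. For the same reason, $\Psi_\alpha\to\Psi_h$ in $L^2$ as $\alpha\to h$. By uniform integrability, it now suffices to bound $\int e^{2|\Psi_\alpha|}$ uniformly for irrational $\alpha$ in a neighborhood of $h$.

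Fix a large integer $K$, and let $\eta=\frac12\min_{1\le m\le K}\|mh\|$. For $\alpha$ near $h$, we have $\|m\alpha\|\ge\eta$ for $1\le m\le K$. The integers $m$ with $\|m\alpha\|<\eta/2$, which include $m=0$, are then more than $K$ apart. Fix an integer $N\ge2K/\eta$, and put $\epsilon_m=\min(1,1/(N\|m\alpha\|))$. Every other $m$ has $\epsilon_m\le1/K$, so
\[
\sum_{m=1}^M\epsilon_m\le\frac{2M}K\qquad\text{for all }M\ge1.
\]
Let $R$ be the sum of the terms of $\Psi_\alpha$ with $n>N$. By~(\ref{eq:sine}), $|\hat R(\pm m)|\le C\epsilon_m/m$. For $s\ge2$ and $s'=s/(s-1)$, the Hausdorff--Young inequality and summation by parts give
\[
\|R\|_{L^s}\le C\Big(\sum_{m\ge1}\epsilon_mm^{-s'}\Big)^{1/s'}\le C\Big(\frac{2\zeta(s')}K\Big)^{1/s'}\le\frac{Cs}{\sqrt K},
\]
where we used $\zeta(s')\le s$. Expanding the exponential shows that $\int e^{2|R|}\le2$, once $K$ exceeds an absolute constant. Since $|\Psi_\alpha-R|\le\sum_{n=2}^N\ell_n$, the required bound follows.
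\end{proof}

\subsection{Averaging lemma}
Fix an irrational $h\in(0,1/2)$. Let $I_N$ be the open interval containing $h$ whose endpoints are consecutive among the fractions with denominator at most $N$. Let $b\le b'$ be the denominators of these endpoints. Then $b'\le N<b+b'$ and $|I_N|=1/(bb')$. As $N\to\infty$, the interval shrinks to $h$, so $b\to\infty$ and
\begin{equation}
N|I_N|\le2/b\longrightarrow0.
\label{eq:short}
\end{equation}

\begin{lemma}
\label{lem:average}
Consider either of the following two situations.
\begin{enumerate}
\item[(a)] $J=I_N$, and $N\to\infty$.
\item[(b)] The convergents of $h$ satisfy $\log p_{j+1}=o(p_j)$. The interval $J$ has $h$ as an endpoint, $|J|\to0$, and $N+1$ is the least denominator of a fraction within distance $2|J|$ of $h$.
\end{enumerate}
Then
\[
\frac1{|J|}\int_J(\log A)'(\alpha)\,d\alpha=(1+o(1))\,\frac{\Pi_N(h)}{Z(h)}.
\]
\end{lemma}

\begin{proof}
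In both cases, $J\subseteq I_N$ and $N\to\infty$. We claim that also
\begin{equation}
\log(1/|J|)=o(N).
\label{eq:length}
\end{equation}
In case (a), this follows from $|I_N|\ge N^{-2}$. In case (b), we have $\|mh\|>1/(2p_{j+1})$ for $p_j\le m<p_{j+1}$, and hence
\begin{equation}
\log(1/\|mh\|)=o(m)\qquad(m\to\infty).
\label{eq:subexp}
\end{equation}
Since $\|(N+1)h\|\le2(N+1)|J|$, the claim follows.

Let $\alpha\in J$ be a Brjuno number. For $n\le N$, we have $\lfloor n\alpha\rfloor=\lfloor nh\rfloor$. Therefore, by~(\ref{eq:short}),
\[
|\log\Pi_N(\alpha)-\log\Pi_N(h)|\le6N|I_N|=o(1).
\]
Lemma~\ref{lem:tail} gives $|\log\Pi_\infty(\alpha)-\log\Pi_N(\alpha)|\le CE_N(\alpha)$, and Lemma~\ref{lem:Z} gives $Z(\alpha)=(1+o(1))Z(h)$. Here and below, $o(1)$ is uniform in $\alpha\in J$. By~(\ref{eq:ae}) and the inequality $|e^z-1|\le e^{|z|}-1$, it suffices to show that, for each fixed $c>0$,
\begin{equation}
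\frac1{|J|}\int_Je^{cE_N(\alpha)}\,d\alpha\longrightarrow1.
\label{eq:moment}
\end{equation}

From now on, $q_j/p_j$ denotes the convergents of $\alpha$. Let $i$ be the index with $p_i\le N<p_{i+1}$. We divide the sum $E_N(\alpha)$ into three parts.

\emph{The terms with $j<i$.} They total at most $\sum_{j<i}p_{j+1}/(Np_j)$. The denominators not exceeding $X$ have sum at most $4X$. So the terms with $p_{j+1}\le\sqrt N$ contribute at most $4/\sqrt N$. For the others, $\|p_j\alpha\|<N^{-1/2}$. Let $m_N$ be the least positive integer $m$ such that $\|m\alpha'\|<N^{-1/2}$ for some $\alpha'\in I_N$. These terms then contribute at most $4/m_N$, and $m_N\to\infty$ because $h$ is irrational. Thus the whole part is $o(1)$.

\emph{The terms with $j>i$.} Let $u(\alpha)$ be the least $u\ge0$ such that
\[
\|m\alpha\|\ge|J|e^{-u}m^{-2}\qquad\text{for all }m>N.
\]
For $N\ge2$ and $s\ge0$, the set of $\alpha\in[0,1]$ with $u(\alpha)>s$ has measure at most
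\[
\sum_{m>N}2|J|e^{-s}m^{-2}\le|J|e^{-s}.
\]
Using $1+p_{j+1}/N\le p_{j+1}<1/\|p_j\alpha\|$, the geometric growth of the $p_j$, and~(\ref{eq:length}), we bound this part by
\[
\sum_{p_j>N}\frac{\log(1/|J|)+u(\alpha)+2\log p_j}{p_j}\le o(1)+\frac{4u(\alpha)}N.
\]

\emph{The term with $j=i$.} No fraction with denominator at most $N$ lies strictly between $q_i/p_i$ and $\alpha$. Hence $q_i/p_i$ is an endpoint of $I_N$, and $p_i\ge b$.

In case (a), let $d(\alpha)$ be the distance from $\alpha$ to the nearer endpoint of $J$. Then
\[
\frac{p_{i+1}}N\le\frac1{Np_i\,d(\alpha)}\le\frac{|J|}{d(\alpha)}.
\]
The term is therefore at most $v(\alpha)/b$, where $v(\alpha)=\log(1+|J|/d(\alpha))$. The set of $\alpha\in J$ with $v(\alpha)>s$ has measure at most $3|J|e^{-s}$.

In case (b), the fraction $q_i/p_i$ is more than $2|J|$ away from $h$, so $|p_i\alpha-q_i|\ge\frac12\|p_ih\|$. The term is at most $p_i^{-1}\log(1+2/\|p_ih\|)$, which is $o(1)$ by~(\ref{eq:subexp}). In this case we put $v=0$.

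Altogether,
\[
E_N(\alpha)\le o(1)+\frac{4u(\alpha)}N+\frac{v(\alpha)}b.
\]
For $\alpha$ uniformly distributed in $J$, the variables $u$ and $v$ have exponential tails, uniformly in $J$. Since $N\to\infty$ and $b\to\infty$, the Cauchy--Schwarz inequality gives~(\ref{eq:moment}).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:wilton} and~\ref{thm:formula}}
Let $h=1/r$. When $h$ is a Brjuno number, (\ref{eq:value}) is a restatement of~(\ref{eq:Vh}). Brjuno numbers are dense, so Lemma~\ref{lem:Z} and the continuity of $F$ extend~(\ref{eq:value}) to every irrational $h$.

Since $\ell_n=2/n+O(n^{-3})$, the products $\Pi_N(h)$ have a limit in $(0,\infty)$ exactly when $\sum_n\psi(nh)/n$ converges. By~(\ref{eq:BT}), this is equivalent to~(\ref{eq:wilton}). By~(\ref{eq:FA}), $F$ has a finite, non-zero derivative at $r$ exactly when $\log A$ has one at $h$. In that case,
\begin{equation}
F'(r)=\frac{F(r)}{r^2}\,(\log A)'(h).
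\label{eq:chain}
\end{equation}

Suppose that such a derivative exists. The intervals $I_N$ contain $h$ and shrink to it, so the difference quotients of $\log A$ over $I_N$ tend to $(\log A)'(h)$. By case (a) of Lemma~\ref{lem:average}, $\Pi_N(h)$ has a limit in $(0,\infty)$. Hence~(\ref{eq:wilton}) holds.

Conversely, suppose that~(\ref{eq:wilton}) holds. The terms of the series tend to zero, so case (b) of Lemma~\ref{lem:average} applies on both sides of $h$. It gives
\[
(\log A)'(h)=\frac{\lim_N\Pi_N(h)}{Z(h)}\in(0,\infty).
\]
With~(\ref{eq:chain}), this proves the remaining half of Theorem~\ref{thm:wilton} and formula~(\ref{eq:derivative}). \hfill$\square$

\section{An example: complements of odd cycles}
\label{sec:example}
Let $p=2q+1$ and $x=q/p$, so that $E_{p/q}$ is the complement of the $p$-cycle and $V(x)=1+\sec(\pi/p)$~\cite{Lov79}. We may take $a=-2$ in the proof of Lemma~\ref{lem:extremal}. The recurrence~(\ref{eq:recurrence}) then telescopes to
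\[
w_x(t)=\frac{\sin(2k+1)\phi}{\sin\phi}\qquad\Big(\frac kp<t<\frac{k+1}p,\quad0\le k<q\Big),
\]
and summing over $k$ gives
\[
\frac1{\int_0^xw_x}=4p\sin^2\frac\pi{2p}\sim\frac{\pi^2}p.
\]
This is the rational counterpart of the derivative~(\ref{eq:ae}). It can be compared with a direct computation. The preceding member of the family, $y=(q-1)/(p-2)$, is a Farey neighbor of $x$. From $\log V(x)=\log2+\pi^2/(4p^2)+O(p^{-4})$, we get
\[
\frac{\log A(x)-\log A(y)}{x-y}\sim\frac{\pi^2}p,
\]
in agreement with the previous display.

For the pentagon, $x=2/5$ and $y=1/3$. We have $f_x(0)=\sqrt5$, $f_x(\pm1/5)=(5-\sqrt5)/2$, and $\Gamma_y(\pm1/3)=27/(4\pi^2)$. Formula~(\ref{eq:riemann}) becomes
\[
S(x,y)=\frac3{50}\left[\frac{\sqrt5}{\sin^2(\pi/3)}+\frac{5-\sqrt5}2\Big(\frac1{\sin^2(2\pi/15)}+\frac1{\sin^2(8\pi/15)}\Big)\right]=0.7639\ldots,
\]
which is $3-\sqrt5$, as~(\ref{eq:first}) requires. Identity~(\ref{eq:second}) then gives $S(y,x)=(2\sqrt5-4)/3=0.1573\ldots$. The symmetry used in Lemma~\ref{lem:main} thus holds only in the limit.

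\section{Conclusion}
\label{sec:conclusion}
The Lov\'asz bound for fraction graphs has no singular part, despite its behavior at rational points. Whether it has a finite, non-zero derivative at a given irrational point is decided by the continued fraction condition~(\ref{eq:wilton}). The exceptional set has Hausdorff dimension zero. It is nevertheless residual, since it contains every $r$ with $\log p_{j+1}>p_j$ for infinitely many $j$. At an exceptional point, case (a) of Lemma~\ref{lem:average} still gives the asymptotic value of the difference quotients over Farey intervals. We have not classified the exceptional points according to whether the derivative is zero, infinite, or non-existent.

Our results concern the Lov\'asz bound, and not the Shannon capacity itself. The capacity is also monotone in $p/q$, so it too has a derivative almost everywhere. The identities of Lemma~\ref{lem:farey} come from Fourier duality, and we know of no analogue for independence numbers. We do not know whether the Shannon capacity of fraction graphs is absolutely continuous, or whether its derivative is positive almost everywhere.

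\end{document}
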